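\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
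\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}

\begin{document}

\title[Minimizing valuations for foliations]{Minimizing valuations for adjoint foliated structures are quasi-monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu proved that on a klt pair the log canonical threshold of a graded sequence of ideals is computed by a quasi-monomial valuation. Bao, Guan, Mi, Sun, Yuan and Zhou recently showed, on regular schemes, that every computing valuation is quasi-monomial. We extend both statements to the log discrepancy of $tK_{\cF}+(1-t)K_X+\Delta$, where $\cF$ is an arbitrary foliation, in any dimension, and $0\le t<1$. The range is optimal: for $t=1$ there may be no quasi-monomial computing valuation. No resolution of the foliation is used. As a consequence, the threshold of an ideal with respect to such a klt structure is computed by a divisor.

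The main new ingredient is an inequality comparing the orders of a differential form along two valuations. We prove it with analytic discs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $\Bbbk$ of characteristic $0$. The purpose of this note is to show that minimizing valuations stay quasi-monomial when the log discrepancy is modified by the canonical class of a foliation. The modified function is not known to be controlled by any single birational model.

\subsection{Valuations computing adjoint foliated thresholds}

Jonsson and Musta\c{t}\u{a} \cite{JM} conjectured that the log canonical threshold of a graded sequence of ideals, and more generally each of its jumping numbers, is computed by a quasi-monomial valuation, and by no other kind of valuation. Xu \cite[Theorem 1.1]{Xu} proved the existence statement for log canonical thresholds on klt pairs. The whole conjecture, for regular excellent $\bQ$-schemes, is now a theorem of Bao, Guan, Mi, Sun, Yuan and Zhou \cite{BGMSYZ}.

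An \emph{adjoint foliated structure} $\fA=(X,\cF,\Delta,t)$ consists of a normal variety $X$, a foliation $\cF$, an $\bR$-divisor $\Delta$ and a number $t\in[0,1]$, such that
\[
K_{\fA}:=tK_{\cF}+(1-t)K_X+\Delta
\]
is $\bR$-Cartier (see \cite{CHL+}, and \cite{PS,SS} for surfaces). It has a log discrepancy function $A_{\fA}$ on valuations (Definition \ref{d-logd}). It is \emph{klt} if $A_{\fA}(E)>0$ for every prime divisor $E$ over $X$. For $t=0$ one recovers the pair $(X,\Delta)$.

\begin{thm}\label{t-main}
Let $\fA=(X,\cF,\Delta,t)$ be a klt adjoint foliated structure with $t<1$. Let $\fq$ be a nonzero ideal and $\fa_\bullet$ a graded sequence of nonzero ideals on $X$. Assume that
\[
\lct^{\fq}(\fA;\fa_\bullet):=\inf_E\frac{A_{\fA}(E)+\ord_E(\fq)}{\ord_E(\fa_\bullet)}<\infty,
\]
where $E$ runs through the prime divisors over $X$. Then
\[
0<\lct^{\fq}(\fA;\fa_\bullet)=\min_{v}\frac{A_{\fA}(v)+v(\fq)}{v(\fa_\bullet)},
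\]
where $v$ runs through the valuations centered on $X$ with $v(\fa_\bullet)>0$, and every valuation attaining the minimum is quasi-monomial.
\end{thm}

The case $t=0$, $\fq=\cO_X$ contains Xu's theorem. The case $t=0$ is essentially \cite{BGMSYZ}, which we use and do not reprove. The new content is the case $t>0$, with no assumption on the dimension, or on the rank, the singularities or the leaves of $\cF$.

Reduction of singularities of foliations is available on surfaces \cite{Sei}, on threefolds \cite{Cano,MP}, and for algebraically integrable foliations through \cite{AK}. To our knowledge it is open in general. Theorem \ref{t-main} therefore has content even for the powers of one ideal.

\begin{cor}\label{c-ideal}
Let $\fA$ be klt with $t<1$, and let $\fa\subsetneq\cO_X$ be a nonzero ideal. Then $\lct(\fA;\fa):=\inf_E A_{\fA}(E)/\ord_E(\fa)$ is positive and is attained by a prime divisor over $X$. It is a rational number if $t$ and $\Delta$ are rational.
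\end{cor}

Xu's second result \cite[Theorem 1.2]{Xu}, conjectured by Li \cite{Li}, extends as well.

\begin{thm}\label{t-volume}
Let $\fA$ be klt with $t<1$, let $n=\dim X$, and let $x\in X$ be a closed point. Consider the function $A_{\fA}(v)^n\vol(v)$ on valuations centered at $x$, taken to be $+\infty$ when $A_{\fA}(v)=+\infty$. Every minimizer of this function is quasi-monomial.
\end{thm}

The hypothesis $t<1$ cannot be removed from Theorem \ref{t-main}.

\begin{prop}\label{p-example}
There is a klt structure $(X,\cF,0,1)$, with $\cF$ a smooth foliation on a smooth surface, and a graded sequence of ideals whose log canonical threshold is computed by exactly one valuation up to scaling. This valuation is not quasi-monomial.
\end{prop}

\subsection{One valuation works for all foliations}

Xu's proof replaces a computing valuation by a larger one which is quasi-monomial. We show that such a replacement respects all polyvector fields at once. Below, $\fa^v_\bullet$ is the sequence of valuation ideals of $v$ in the local ring of its center, and $v(\tau)$ is the order of a polyvector field (Definition \ref{d-order}).

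\begin{thm}\label{t-dominate}
Let $X$ be smooth, and let $v$ be a nontrivial valuation with center $\xi\in X$ and $A_X(v)<\infty$. Let $w$ compute $\lct(\fa^v_\bullet)$, normalized by $w(\fa^v_\bullet)=1$. Then
\[
w(\tau)\ge v(\tau)
\]
for every nonzero polyvector field $\tau$ regular at $\xi$. In particular, there is a quasi-monomial valuation $w\ge v$ whose log discrepancy is at most that of $v$, both for $X$ and for every foliation on $X$.
\end{thm}

Theorems \ref{t-main} and \ref{t-dominate} rest on Theorem \ref{t-key}. It says that when a valuation $u$ is replaced by a larger one, the order of a differential form drops by at most the log discrepancy of $u$ with respect to a log canonical pair. Its model is the extension theory of differential forms in \cite{GKKP,KS}, in particular the principle of Kebekus and Schnell that forms of top degree control forms of lower degree. Those results concern varieties, whereas the graded ring of a valuation need not be finitely generated, so we argue analytically.

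The proof has two parts. We first realize $u$ by a family of thin tubes and take the plurisubharmonic envelope of an obstacle supported on them. Using Poletsky's discs, we bound the complex Hessian of this envelope on a given polyvector field. We then transport the bound to the tubes of the larger valuation by the comparison principle of Bedford and Taylor.

\begin{rem}
Proposition \ref{p-example} concerns graded sequences. We do not decide whether Corollary \ref{c-ideal} holds for $t=1$.
\end{rem}

\section{Preliminaries}

\noindent{\bf Notation and Conventions:} We write $K$ for the function field of $X$ and $n=\dim X$. A $k$-vector field is a section of $\bigwedge^kT_X$. For $f=(f_1,\dots,f_n)$ and $I\subset\{1,\dots,n\}$ we put $\dlog f_I=\bigwedge_{i\in I}df_i/f_i$. The complex Hessian of a function $\varphi$ is denoted by $H_\varphi$, and $dd^c=i\partial\bar\partial$. A semipositive Hermitian form $H$ on $\bC^n$ induces a seminorm $|\cdot|_H$ on $\bigwedge^k\bC^n$, which is continuous and nondecreasing in $H$.

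\subsection{Valuations and polyvector fields}

We follow \cite{JM}. The space $\Val_X$ consists of the real valuations of $K/\Bbbk$ with a center on $X$, including the trivial one. If $v$ and $w$ have center $\xi$, then $w\ge v$ means $w(f)\ge v(f)$ for all $f\in\cO_{X,\xi}$. We put $v(\fa_\bullet)=\inf_m v(\fa_m)/m$.

Let $X$ be smooth. Its log discrepancy is
\begin{equation}\label{e-A}
A_X(v)=\sup_{(Y,D)}v(K_{Y/X}+D),
\end{equation}
where $(Y,D)$ runs through the log smooth models of $X$. It is lower semicontinuous, homogeneous, and positive on nontrivial valuations. We use two more facts from \cite[\S\S4--6]{JM}.

First, given $v$ with center $\xi$ and a finite subset of $K^\times$, the retraction $u$ of $v$ to a sufficiently high model is quasi-monomial, agrees with $v$ on that subset, and satisfies $A_X(u)\le A_X(v)$ and $0\le u\le v$ on $\cO_{X,\xi}$.

Second, $v(f)\le A_X(v)/\lct(f)$ for every nonzero regular function $f$. So if $X$ is affine, the set $\{A_X\le C\}$ is closed in a product of compact intervals, and hence compact.

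\begin{defn}
A \emph{chart} of a nontrivial quasi-monomial valuation $u$ consists of a birational morphism $\pi\colon Y\to X$ with $Y$ affine, an \'etale map $y=(y_1,\dots,y_n)\colon Y\to\bA^n$, and weights $\alpha_1,\dots,\alpha_l>0=\alpha_{l+1}=\dots=\alpha_n$. We require that $S=\{y_1=\dots=y_l=0\}$ is irreducible, that $y_{l+1},\dots,y_n$ are invertible, and that $u$ is the monomial valuation $u_\alpha$ at the generic point of $S$ with $u(y_i)=\alpha_i$.
\end{defn}

Charts exist. Regular functions on $X$ which are algebraically independent on the center of $u$ can be included among $y_{l+1},\dots,y_n$.

\begin{defn}\label{d-order}
For a nonzero rational $k$-vector field $\tau$ and $v\in\Val_X$, put
\[
v(\tau)=\inf_{g_1,\dots,g_k\in K^\times}v\bigl(\tau(\dlog g_1\wedge\dots\wedge\dlog g_k)\bigr)\in[-\infty,\infty).
\]
\end{defn}

This is the notion dual to Temkin's K\"ahler seminorm \cite{Tem}. The function $v\mapsto v(\tau)$ is upper semicontinuous, and $v(g\tau)=v(g)+v(\tau)$ for $g\in K^\times$.

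Shrink $X$ so that its canonical sheaf has a generator $\omega$. Every rational $(n-k)$-form is a contraction $\theta=\iota_\tau\omega$, and for quasi-monomial $u$ we put
\begin{equation}\label{e-form}
u(\theta)=u(\tau)+A_X(u).
\end{equation}
For a transcendence basis $f=(f_1,\dots,f_n)$ of $K$, define $J_f\in K^\times$ by $\omega=J_f\dlog f_1\wedge\dots\wedge\dlog f_n$.

\begin{lem}\label{l-order}
\begin{enumerate}
\item Let $u$ be quasi-monomial with chart $y$. Then $A_X(u)=u(J_y)$ and $u(\tau)=\min_Iu(\tau(\dlog y_I))$. The number $u(\theta)$ is the least value of a coefficient of $\theta$ in the basis $\dlog y_I$, and $u(d\theta)\ge u(\theta)$.
\item If $A_X(v)<\infty$, then $v(\tau)$ is finite. For every $\epsilon>0$, the retractions $u$ of $v$ to all sufficiently high models satisfy $u(\tau)\ge v(\tau)-\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $u(J_y)=u(K_{Y/X})+\sum\alpha_i=A_X(u)$. The derivations $y_i\partial/\partial y_i$ preserve the monomial ideals in $y_1,\dots,y_l$. So every $\dlog g$ is a combination of the $\dlog y_i$ with coefficients of nonnegative value. The other assertions follow.

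(2) The same observation gives $u(J_f)\le u(J_y)=A_X(u)$ for all $f$. Using a retraction which preserves the value of $J_f$, we get $v'(J_f)\le A_X(v')$ for every $v'\in\Val_X$.

Fix $f$, and let $\partial_I$ be the basis dual to $\dlog f_I$. Then $\partial_I(\dlog g_1\wedge\dots\wedge\dlog g_k)$ is either $0$ or $\pm J_f/J_{f'}$, where $f'$ consists of the $g_j$ and of the $f_i$ with $i\notin I$. Therefore
\begin{equation}\label{e-lower}
v'(\tau)\ge\min_Iv'(\tau(\dlog f_I))+v'(J_f)-A_X(v').
\end{equation}
In particular $v(\tau)$ is finite.

Choose $(Y,D)$ computing \eqref{e-A} up to $\epsilon$. Choose \'etale coordinates $f$ at the center of $v$ on $Y$, consisting of equations of the components of $D$ through the center and of units. Then $J_f$ is a local equation of $K_{Y/X}+D$, so $v(J_f)\ge A_X(v)-\epsilon$. Now apply \eqref{e-lower} to any retraction which agrees with $v$ on $J_f$ and on the nonzero $\tau(\dlog f_I)$.
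\end{proof}

\begin{rem}\label{r-linear}
Fix a chart and let $\alpha$ vary in $\bR^l_{\ge0}$. For each $\alpha\ne0$, the same functions $y$ give a chart of $u_\alpha$ after shrinking $Y$. By Lemma \ref{l-order}(1), any finite collection of functions of the form $u_\alpha(g)$, $A_X(u_\alpha)$, $u_\alpha(\tau)$ is linear on each cone of a finite rational subdivision of $\bR^l_{\ge0}$. The rays of this subdivision are divisorial.
\end{rem}

\subsection{Log discrepancy}

A foliation of rank $k$ is a saturated subsheaf of $T_X$ of rank $k$, closed under Lie bracket. Let $\tau$ be a rational $k$-vector field spanning its determinant, and let $\omega_0$ be a nonzero rational $n$-form. On each normal birational model $\mu\colon Y\to X$ we take $K_Y=\operatorname{div}_Y(\omega_0)$ and $K_{\cF_Y}=-\operatorname{div}_Y(\tau)$.

For a prime divisor $E\subset Y$, put $\epsilon(E)=0$ if $E$ is invariant under $\cF_Y$, and $\epsilon(E)=1$ otherwise. Its log discrepancy is
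\[
A_{\fA}(E)=\operatorname{mult}_E\bigl(tK_{\cF_Y}+(1-t)K_Y-\mu^*K_{\fA}\bigr)+t\epsilon(E)+(1-t).
\]

\begin{defn}\label{d-logd}
Let $X'\to X$ be a resolution of the variety $X$. For $v\in\Val_X$ put
\[
A_{\fA}(v)=(1-t)\bigl(A_{X'}(v)+v(K_{X'})\bigr)-t\,v(\tau)-v(K_{\fA})\in(-\infty,+\infty].
\]
A term with coefficient zero is omitted. The result is independent of $X'$, $\tau$ and $\omega_0$.
\end{defn}

The two definitions agree on divisors. Indeed, let $E=\{y_1=0\}$, and let $\tau_Y$ generate $\det\cF_Y$ at the generic point of $E$. The minors $\tau_Y(dy_I)$ are regular there and one of them is a unit. The divisor $E$ is invariant exactly when all minors with $1\in I$ vanish on it. So Lemma \ref{l-order}(1) gives $\ord_E(\tau_Y)=-\epsilon(E)$.

Given an ideal $\fq$, choose $X'$ so that $\fq\cO_{X'}$ is invertible. For valuations centered on a member of a suitable finite affine cover of $X'$, we can then write
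\begin{equation}\label{e-local}
A_{\fA}(v)+v(\fq)=F(v):=(1-t)A_{X'}(v)-t\,v(\tau)+\sum_{i}d_i\,v(g_i).
\end{equation}
Here $\tau$ has been rescaled to be regular, the finitely many $g_i$ are nonzero regular functions, and the $d_i$ are real numbers of arbitrary sign.

\subsection{Jumping numbers}

Let $X$ be smooth, $\xi\in X$ and $0\ne q\in\cO_{X,\xi}$. On $\Spec\cO_{X,\xi}$ put
\[
\lct^q(\fa)=\sup\{c\mid q\in\cJ(\fa^c)\},\qquad \lct^q(\fa_\bullet)=\sup_m m\lct^q(\fa_m).
\]

\begin{thm}[{\cite[Corollary 6.9, Theorem 7.3]{JM}, \cite[Theorem 1.7]{BGMSYZ}}]\label{t-JM}
Assume $0<\lct^q(\fa_\bullet)<\infty$. Then $\lct^q(\fa_\bullet)$ is the minimum of $(A_X(w)+w(q))/w(\fa_\bullet)$ over the valuations on $\Spec\cO_{X,\xi}$ with $w(\fa_\bullet)>0$. Every valuation attaining the minimum is quasi-monomial.
\end{thm}

Let $v$ be nontrivial with center $\xi$. The ideals $\fa^v_m=\{f\in\cO_{X,\xi}\mid v(f)\ge m\}$ are $\fm_\xi$-primary, and $v(\fa^v_\bullet)=1$. Any $w$ on $\Spec\cO_{X,\xi}$ with $w(\fa^v_\bullet)=1$ has center $\xi$ and satisfies $w\ge v$ \cite[Lemma 2.4]{JM}. If $A_X(v)<\infty$, then Theorem \ref{t-JM} applies to $\fa^v_\bullet$.

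\subsection{Results from analysis}\label{ss-analysis}

Integrals over the unit circle $\mathbb T$ are taken with respect to its invariant probability measure. We use four classical theorems.

\begin{enumerate}
\item[(P)] (Poletsky \cite{Pol}.) If $\rho\colon\bC^n\to\bR$ is continuous and bounded below, its largest plurisubharmonic (psh) minorant is $z\mapsto\inf\int_{\mathbb T}\rho\circ\gamma$. The infimum is over maps $\gamma$ to $\bC^n$ which are holomorphic near the closed unit disc and satisfy $\gamma(0)=z$.
\item[(S)] (Stegall \cite{Ste}.) Let $I$ be continuous and bounded below on a closed ball in a Hilbert space. There are continuous real linear functionals $\ell$ of arbitrarily small norm such that $I+\ell$ attains its minimum on the ball.
\item[(WM)] (Wiener--Masani \cite{WM}.) A measurable positive definite matrix function on $\mathbb T$, bounded with bounded inverse, equals $M^*M$ almost everywhere, where $M$ and $M^{-1}$ are bounded holomorphic matrix functions on the disc.
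\item[(OT)] (Ohsawa--Takegoshi \cite{OT}.) For a bounded polydisc $N$ there is a constant $C$ with the following property. For every continuous psh $\varphi$ on $N$ and every $z\in N$, there is a holomorphic $f$ on $N$ with $f(z)=e^{\varphi(z)}$ and $\int_N|f|^2e^{-2\varphi}\le C$.
\end{enumerate}

\section{Differential forms along two valuations}

This section is devoted to the following inequality.

\begin{thm}\label{t-key}
Let $X$ be smooth, and let $w\ge u$ be nontrivial quasi-monomial valuations with the same center $\xi$. Let $0\ne\fa\subset\fm_\xi$ be an ideal and $0\ne q\in\cO_{X,\xi}$. Let $\theta$ be a nonzero form of degree $p<n$ such that $\theta/q$ and $d\theta/q$ are regular at $\xi$. Then
\[
u(\theta)-w(\theta)\le A_X(u)+u(q)-\lct^q(\fa)\,u(\fa).
\]
\end{thm}

\subsection{Envelopes}

For a smooth solution of the homogeneous Monge--Amp\`ere equation, the transverse metric has nonpositive curvature along the leaves \cite{BB}. The next lemma replaces this fact when there is neither smoothness nor a foliation. Its proof borrows the translation argument of \cite{BT76}, and the use of matrix factorization along discs from \cite{Lem}.

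\begin{lem}\label{l-envelope}
Let $\rho$ be a smooth function on $\bC^n$ such that $\rho-|z|^2$ is constant outside a compact set, and let $\varphi$ be its largest psh minorant. Let $h$ be a continuous Hermitian metric with $h\ge H_\rho$ and $\mathrm{Id}\le h\le\Lambda\,\mathrm{Id}$. Let $\tau$ be a polynomial $k$-vector field such that
\[
\log|\tau|_h\le a+b\rho\quad\text{on }\bC^n
\]
for constants $a,b$. Then $\varphi$ is continuous, the distribution $H_\varphi$ is a bounded function, and almost everywhere
\[
H_\varphi\le\Lambda\,\mathrm{Id}\qquad\text{and}\qquad\log|\tau|_{H_\varphi}\le a+b\varphi.
\]
\end{lem}

\begin{proof}
We have $|z|^2-C\le\varphi\le\rho$. The second derivatives of $\rho$ are bounded. So for a suitable $C$ and every $e\in\bC^n$, the psh function $\frac12(\varphi(z+e)+\varphi(z-e))-C|e|^2$ is at most $\rho$, hence at most $\varphi$. Thus $\varphi-C|z|^2$ is concave, and $\varphi$ is continuous. Since $H_\varphi\ge0$ and its trace is bounded above, $H_\varphi$ is bounded. By Alexandrov's theorem \cite[\S6.4]{EG}, at almost every point $z_0$ the function $\varphi$ has a second order Taylor expansion whose Hermitian part is $H_\varphi(z_0)$.

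Fix such a point $z_0$ and $\epsilon>0$. Subtract $2\epsilon|z-z_0|^2$ from the Taylor polynomial, and glue the result to the constant $\inf\varphi-\epsilon$ by a cutoff supported near $z_0$. We obtain a bounded smooth function $\chi$ with
\[
\chi\le\varphi-\epsilon\min\{|z-z_0|^2,1\},\qquad\chi(z_0)=\varphi(z_0),\qquad H_\chi(z_0)=H_\varphi(z_0)-2\epsilon\,\mathrm{Id}.
\]
On the Hardy space $\mathcal H^2$ of maps from the disc to $\bC^n$, consider
\[
I(\gamma)=\int_{\mathbb T}\rho\circ\gamma-\chi(\gamma(0)).
\]
This functional is continuous, and $I(\gamma)\ge\|\gamma\|^2-C$. The submean inequality on smaller circles gives $\int_{\mathbb T}\rho\circ\gamma\ge\varphi(\gamma(0))$. Hence $I(\gamma)\ge\epsilon\min\{|\gamma(0)-z_0|^2,1\}$, while $\inf I=0$ by (P).

Apply (S) on a large ball. We get functionals $\ell_j\to0$ and minimizers $\gamma_j$ of $I+\ell_j$ with $I(\gamma_j)\to0$. For large $j$ they lie in the interior of the ball, and
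\begin{equation}\label{e-discs}
\gamma_j(0)\to z_0,\qquad\int_{\mathbb T}\rho\circ\gamma_j\to\varphi(z_0).
\end{equation}
Let $\eta$ be a bounded holomorphic map from the disc to $\bC^n$. The $C^2$ function $s\mapsto(I+\ell_j)(\gamma_j+s\eta)$ on $\bC$ has a local minimum at $0$, so its Laplacian there is nonnegative. As $\ell_j$ is linear, this says
\begin{equation}\label{e-second}
H_\chi(\gamma_j(0))\bigl(\eta(0)\bigr)\le\int_{\mathbb T}H_\rho(\gamma_j)(\eta)\le\int_{\mathbb T}h(\gamma_j)(\eta).
\end{equation}

By (WM), write $h(\gamma_j)(\eta)=|M_j\eta|^2$ on $\mathbb T$, and put $H_j=M_j(0)^*M_j(0)$. Taking $\eta=M_j^{-1}e$ in \eqref{e-second}, with $e\in\bC^n$, gives the first of the inequalities
\[
H_\chi(\gamma_j(0))\le H_j\le\Lambda\,\mathrm{Id}.
\]
The second is the maximum principle. Since $\tau$ is polynomial, the map $(\bigwedge^kM_j)\,\tau(\gamma_j)$ belongs to a Hardy class $\mathcal H^\sigma$ with $\sigma>0$. Jensen's inequality yields
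\[
\log|\tau(\gamma_j(0))|_{H_j}\le\int_{\mathbb T}(\log|\tau|_h)\circ\gamma_j\le a+b\int_{\mathbb T}\rho\circ\gamma_j.
\]
Let $j\to\infty$ and then $\epsilon\to0$, along subsequences for which the forms converge. By \eqref{e-discs} we get a form $H$ with $H_\varphi(z_0)\le H\le\Lambda\,\mathrm{Id}$ and $\log|\tau(z_0)|_H\le a+b\varphi(z_0)$. The lemma follows by monotonicity of $|\cdot|_H$.
\end{proof}

\subsection{Tubes}\label{ss-tubes}

Let $X$ be a smooth affine complex variety whose canonical sheaf is generated by $\omega$. Let $u$ be quasi-monomial with chart $(\pi,y,\alpha)$, and let $Z$ be the closure of its center $\xi$. The variety $S\times\bG_m^l$ has \'etale coordinates $\zeta$: we take the coordinates $\zeta_1,\dots,\zeta_l$ of $\bG_m^l$, and $\zeta_i=y_i$ for $i>l$.

For $f$ regular on $Y$, take the terms of lowest weight in its Taylor expansion in $y_1,\dots,y_l$ along $S$, and substitute $\zeta_i$ for $y_i$. This gives a regular function $\ini(f)$ on $S\times\bG_m^l$. In this way the graded ring of $u$ on $\cO_{X,\xi}$ embeds, $\bC(Z)$-linearly, in the function field of $S\times\bG_m^l$. Let $W_u$ be the open subset where $\ini(J_y)\ne0$. It dominates $Z$.

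Let $U$ be a disjoint union of sufficiently small polydiscs around finitely many points of $W_u$. For small $r>0$ define $\Phi_r\colon U\to X$ by sending $\zeta$ to the image under $\pi$ of the nearby point of $Y$ with coordinates
\[
y_i=r^{\alpha_i}\zeta_i.
\]
We call $\Phi_r(U)$ a \emph{tube} of $u$. Taylor expansion and Lemma \ref{l-order}(1) give the following, uniformly on a neighborhood of $\overline U$ as $r\to0$.
\begin{enumerate}
\item[(T1)] For a nonzero regular function $f$ on $X$, we have $r^{-u(f)}f\circ\Phi_r\to\ini(f)$. In particular $\Phi_r$ converges to the projection $U\to Z$.
\item[(T2)] For a nonzero regular form $\theta$ on $X$, the forms $r^{-u(\theta)}\Phi_r^*\theta$ converge to a nonzero algebraic form $\ini(\theta)$ on $W_u$.
\item[(T3)] The Jacobian of $\Phi_r$ with respect to $\omega$ has absolute value comparable to $r^{A_X(u)}$, and $\Phi_r$ is injective.
\end{enumerate}
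For injectivity, note that $\pi$ is \'etale and birational on $\{J_y\ne0\}$, hence an open immersion there.

\subsection{The inequality}

\begin{proof}[Proof of Theorem \ref{t-key}]
\emph{Step 1. Reductions.} Shrink $X$ around $\xi$, so that it is affine and $\fa$, $q$, $\theta/q$, $d\theta/q$ are defined and regular on it. These data, the two charts and a log resolution of $q\fa$ are defined over a countable algebraically closed field $\Bbbk_0$. If the $f_i$ are defined over $\Bbbk_0$ and the constants $c_i$ are linearly independent over $\Bbbk_0$, then $u(\sum c_if_i)=\min u(f_i)$, and likewise for $w$. So the relation $w\ge u$ is unaffected by descent to $\Bbbk_0$ and extension to $\bC$. We may assume $\Bbbk=\bC$.

Next replace $X$ by $X\times\bG_m$, and extend $u$ and $w$ by adding the coordinate $s$ of $\bG_m$ to their charts with weight $0$. Replace $\theta$ by
\[
d(s\theta)=s(\dlog s\wedge\theta+d\theta).
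\]
The hypotheses persist, and by Lemma \ref{l-order}(1) no term of the inequality changes. So we may assume that $\theta$ is closed.

Shrinking $X$ again, choose \'etale coordinates $x=(x',x'')$ with $Z:=\overline{\{\xi\}}=\{x'=0\}$. Choose the chart of $u$ so that it contains the functions $x''$. Put $\omega=dx_1\wedge\dots\wedge dx_n$ and $k=n-p$, and write $\theta=q\,\iota_\tau\omega$ with $\tau$ a regular $k$-vector field. Set
\[
A=A_X(u),\qquad\nu=u(\tau),\qquad\mu=u(\fa)>0,\qquad R=|\nu|+nA.
\]
Fix $0<c<\lct^q(\fa)$ and $0<\delta<1/5$. By \eqref{e-form}, it suffices to prove
\begin{equation}\label{e-goal}
w(\theta)\ge\nu-10R\delta+c\mu(1-5\delta).
\end{equation}
Fix an integer $m\ge A/\delta$. In what follows $r>0$ is small and $L=\log(1/r)$. Constants $C$ may depend on all choices, but not on $r$.

\medskip\noindent
\emph{Step 2. Choice of the tubes.} Let $\fc_\lambda=\{f\in\cO_X\mid u(f)\ge\lambda\}$. The quotients $\fc_\lambda/\fc_{>\lambda}$ are $\cO_Z$-modules, and only finitely many with $\lambda<m$ are nonzero. After shrinking $X$, we may assume that these are free and that $q\in\cJ(\fa^c)$ on $X$. Let $e_1,\dots,e_M$ be regular functions lifting bases of all these quotients, and let $f_1,\dots,f_{M'}$ generate $\fc_m$.

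The functions $\ini(e_j)$ on $W_u$ are linearly independent over $\bC(Z)$. The generic fiber of $W_u\to Z$ is geometrically reduced, so $\det(\ini(e_j)(p_i))$ is nonzero for some $M$ geometric points of that fiber. By Chevalley's theorem, over a general closed point $o\in Z$ there are points $p_1,\dots,p_M\in W_u$ with
\begin{equation}\label{e-det}
\det\bigl(\ini(e_j)(p_i)\bigr)\ne0.
\end{equation}
Write the coordinates of the chart of $w$ as $G_i/G_0$, with $G_0,\dots,G_n$ regular on $X$. As $o$ is general, there is a point $p'\in W_w$ over $o$ at which $\ini(G_0)$ and $\ini(\theta)$, formed with respect to $w$, do not vanish.

Translate and rescale $x$ to get coordinates $z$ centered at $o$. We arrange that they identify a neighborhood of $o$ with a neighborhood of $\{|z|\le3\}$ in $\bC^n$. Fix polydiscs $N_1\Subset N\subset\{|z|^2<\delta\}$ centered at $o$.

By Cartan's theorem B and induction on $\lambda$, every holomorphic function $f$ on $N$ can be written as
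\begin{equation}\label{e-expand}
f=\sum_jc_j(x'')\,e_j+\sum_ib_if_i
\end{equation}
with $c_j$ and $b_i$ holomorphic. By the open mapping theorem, there is a compact set $N_2\subset N$ such that the $c_j$ and $b_i$ can be taken to be bounded on $N_1$ by $C\sup_{N_2}|f|$.

Let $\Phi_r\colon U\to N_1$ be a tube of $u$ around $p_1,\dots,p_M$. Let $U''\Subset U'\Subset U$ be smaller neighborhoods of these points. Let $\Psi_r\colon V\to N_1$ be a tube of $w$ around $p'$. We claim that if $V$ is small enough, then
\begin{equation}\label{e-three}
\sup_{\Psi_r(V)}|f|\le C\Bigl(\sup_{\Phi_r(U'')}|f|+r^m\sup_{N_2}|f|\Bigr)
\end{equation}
for all holomorphic $f$ on $N$ and all small $r$.

For $x''$ near $x''(o)$, let $p_i(x'')\in U''$ be obtained from $p_i$ by changing only the coordinates $x''$. These coordinates have weight $0$, so $\Phi_r$ preserves them. Evaluate \eqref{e-expand} at the points $\Phi_r(p_i(x''))$. By (T1) and \eqref{e-det}, the resulting linear system for the numbers $c_j(x'')r^{u(e_j)}$ has a uniformly bounded inverse, and the second sum is $O(r^m\sup_{N_2}|f|)$. So these numbers are bounded by the right side of \eqref{e-three}. Since $w\ge u$, we have $|e_j|\le Cr^{u(e_j)}$ and $|f_i|\le Cr^m$ on $\Psi_r(V)$. This proves \eqref{e-three}.

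\medskip\noindent
\emph{Step 3. The envelope.} Choose a smooth function $0\le\beta\le1$ with compact support in $U$, equal to $1$ on $U'$. On $\bC^n$ put
\[
\rho=|z|^2+1-\beta\circ\Phi_r^{-1},
\]
where the last term is extended by zero. Let $\varphi$ be the largest psh minorant of $\rho$. Then $\varphi\ge|z|^2$, and $\varphi$ is continuous by the first paragraph of the proof of Lemma \ref{l-envelope}. So $\Omega=\{\varphi\le5\delta\}$ is a compact subset of the open unit ball $B$. We show that for small $r$
\begin{gather}
\varphi\le3\delta\quad\text{on }\Psi_r(V),\label{e-inside}\\
\int_\Omega|q|^2\le Cr^{2c\mu(1-5\delta)},\label{e-vol}\\
|\tau|_{H_\varphi}\le Cr^{\nu-10R\delta}\quad\text{almost everywhere on }\Omega.\label{e-hess}
\end{gather}

For \eqref{e-inside} we follow Demailly's approximation method \cite{Dem}. Given $z_0\in\Psi_r(V)$, (OT) provides $f$ on $N$ with
\[
f(z_0)=e^{mL\varphi(z_0)},\qquad\int_N|f|^2e^{-2mL\varphi}\le C.
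\]
On $N$ we have $\varphi\le1+\delta$, so $\sup_{N_2}|f|\le Cr^{-m(1+\delta)}$. On $\Phi_r(U')$ we have $\varphi\le\delta$. By (T3) and the submean inequality in the variables $\zeta$, it follows that $\sup_{\Phi_r(U'')}|f|\le Cr^{-m\delta-A}$. Now \eqref{e-three} gives $|f(z_0)|\le Cr^{-m\delta-A}$. Hence $\varphi(z_0)\le\delta+A/m+C/L\le3\delta$.

For \eqref{e-vol}, let $g$ be a tuple of generators of $\fa$. Choose $C_0$ such that $|g|\le C_0$ on $\{|z|\le2\}$ and $|g|\le C_0r^\mu$ on $\Phi_r(U)$. The function
\[
\max\Bigl\{|z|^2,\ 1+\frac{\log(|g|/C_0)}{\mu L}\Bigr\}
\]
equals $|z|^2$ for $1\le|z|\le2$, so it extends by $|z|^2$ to a psh function on $\bC^n$. It is at most $\rho$, hence at most $\varphi$. Therefore $|g|\le C_0r^{\mu(1-5\delta)}$ on $\Omega$. Since $q\in\cJ(\fa^c)$, the function $|q|^2|g|^{-2c}$ is integrable on $B$ \cite[\S9.3.D]{Laz}. This gives \eqref{e-vol}.

For \eqref{e-hess}, choose a continuous function $\beta_1\ge0$ with compact support in $U$ such that $\beta_1|d\zeta|^2\ge-H_\beta$. Put
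\[
h=|dz|^2+(\Phi_r)_*\bigl(\beta_1|d\zeta|^2\bigr).
\]
Then $h\ge H_\rho$ and $\Phi_r^*h\le C|d\zeta|^2$. By (T3) and Cramer's rule, $h\le Cr^{-2A}\,\mathrm{Id}$. By (T2) for $\iota_\tau\omega$ and by (T3), the coefficients of $\tau$ in the coordinates $\zeta$ are $O(r^\nu)$. Thus $|\tau|_h\le Cr^\nu$ on $\Phi_r(U)$.

Let $\tau_r$ be the Taylor polynomial of $\tau$ in $z$ of degree $d=\lceil RL\rceil\le2RL$. Cauchy's estimates give $|\tau-\tau_r|\le Cr^R$ on $B$, and $\log|\tau_r|\le C+d|z|^2$ on $\bC^n$. By the choice of $R$,
\begin{equation}\label{e-trunc}
|\tau-\tau_r|_H\le Cr^\nu\ \text{ on }B\qquad\text{whenever }0\le H\le Cr^{-2A}\,\mathrm{Id}.
\end{equation}
On the tube $\Phi_r(U)$ we therefore have $|\tau_r|_h\le Cr^\nu$ and $\rho\ge0$. Off the tube, $h=|dz|^2$ and $\rho=|z|^2+1$. In both cases
\[
\log|\tau_r|_h\le(C-\nu L)+2RL\,\rho.
\]
Lemma \ref{l-envelope} gives $H_\varphi\le Cr^{-2A}\,\mathrm{Id}$ and $\log|\tau_r|_{H_\varphi}\le C-\nu L+10R\delta L$ almost everywhere on $\Omega$. Together with \eqref{e-trunc}, this is \eqref{e-hess}.

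\medskip\noindent
\emph{Step 4. Comparison of masses.} The smooth form $T=i^{p^2}\theta\wedge\bar\theta$ is closed and positive. Diagonalizing $H_\varphi$ shows that
\begin{equation}\label{e-density}
T\wedge(dd^c\varphi)^k=c_{n,k}\,|q|^2\,|\tau|^2_{H_\varphi}\,dV,\qquad c_{n,k}>0,
\end{equation}
where $dV$ is Lebesgue measure. As $H_\varphi$ is bounded, mollification shows that this pointwise product is also the Bedford--Taylor product \cite{BT82}.

On $B$ consider the psh function
\[
\psi=\log\Bigl(1+\sum_{i=0}^n r^{-2w(G_i)}|G_i|^2\Bigr).
\]
It satisfies $0\le\psi\le C_1L$. By (T1), the forms $\Psi_r^*dd^c\psi$ converge to $dd^c\log(1+\sum|\ini(G_i)|^2)$. This limit is positive definite near $p'$, because $\ini(G_i)/\ini(G_0)=\zeta_i$. So (T2) and the injectivity of $\Psi_r$ give
\begin{equation}\label{e-mass}
\int_{\Psi_r(V)}T\wedge(dd^c\psi)^k\ge C^{-1}r^{2w(\theta)}.
\end{equation}

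Put $\psi_1=4\delta+\delta\psi/(C_1L)$, so that $4\delta\le\psi_1\le5\delta$. The continuous psh functions $\varphi$ and $\varphi_1=\max\{\varphi,\psi_1\}$ agree on $B\setminus\Omega$. By Stokes' theorem, the positive measures $T\wedge(dd^c\varphi)^k$ and $T\wedge(dd^c\varphi_1)^k$ give $\Omega$ the same mass. By \eqref{e-inside}, the open set $\Psi_r(V)$ lies in $\Omega$, and $\varphi_1=\psi_1$ on it. Hence
\[
\Bigl(\frac{\delta}{C_1L}\Bigr)^k\int_{\Psi_r(V)}T\wedge(dd^c\psi)^k\le\int_\Omega T\wedge(dd^c\varphi)^k.
\]
Combining this with \eqref{e-mass}, \eqref{e-density}, \eqref{e-hess} and \eqref{e-vol}, we find
\[
L^{-k}\,r^{2w(\theta)}\le C\,r^{2\nu-20R\delta+2c\mu(1-5\delta)}.
\]
Letting $r\to0$ proves \eqref{e-goal}. Since $R$ does not depend on $\delta$ or $c$, the theorem follows.
\end{proof}

\section{Quasi-monomial minimizers}

\subsection{Improving a valuation}

\begin{prop}\label{p-twist}
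Let $X$ be smooth, and let $v$ be nontrivial with center $\xi$ and $A_X(v)<\infty$. Let $0\ne g\in\cO_{X,\xi}$ and $q=g^N$ for an integer $N\ge0$. Let $w$ compute $\lct^q(\fa^v_\bullet)$, with $w(\fa^v_\bullet)=1$. Then
\[
w(g\tau)\ge v(g\tau)
\]
for every nonzero polyvector field $\tau$ regular at $\xi$.
\end{prop}

\begin{proof}
We know that $w\ge v$, and $w$ is quasi-monomial by Theorem \ref{t-JM}. So we may assume that $\tau$ has positive degree. Put
\[
\lambda=\lct^q(\fa^v_\bullet)=A_X(w)+w(q),\qquad\theta=g^{N+1}\iota_\tau\omega,
\]
where $\omega$ generates the canonical sheaf at $\xi$. Both $\theta$ and $d\theta$ are divisible by $q$.

Fix $m\ge1$ and $\epsilon>0$. By Lemma \ref{l-order}(2), there is a retraction $u$ of $v$ with $u(\fa^v_m)\ge m$ and $u(g\tau)\ge v(g\tau)-\epsilon$. Its center is $\xi$, because $\fa^v_m$ is $\fm_\xi$-primary, and $u\le v\le w$. Theorem \ref{t-key} and \eqref{e-form} give
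\[
\lambda+w(g\tau)=w(\theta)\ge u(g\tau)+\lct^q(\fa^v_m)\,u(\fa^v_m)\ge v(g\tau)-\epsilon+m\lct^q(\fa^v_m).
\]
Let $\epsilon\to0$ and take the supremum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dominate}]
The inequality is Proposition \ref{p-twist} with $g=1$. By Theorem \ref{t-JM}, such a $w$ exists and is quasi-monomial, and $A_X(w)=\lct(\fa^v_\bullet)\le A_X(v)$. The log discrepancy of a foliation $\cF$, that is, of $(X,\cF,0,1)$, is $-v(\tau)$ for a generator $\tau$ of $\det\cF$ at $\xi$.
\end{proof}

\begin{prop}\label{p-improve}
Let $F$ be as in \eqref{e-local}, with $t<1$. Let $v$ be a nontrivial valuation with $A_{X'}(v)<\infty$ which is not quasi-monomial. Then there is a quasi-monomial valuation $w$ with the same center on $X'$ such that
\[
w\ge v\qquad\text{and}\qquad F(w)<F(v).
\]
\end{prop}

\begin{proof}
Put $g=\prod g_i$, and choose an integer $N$ with $(1-t)N\ge t+\sum|d_i|$. Let $w$ be as in Proposition \ref{p-twist}, applied on $X'$, and put $e=w(g)-v(g)$. Then
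\[
0\le w(g_i)-v(g_i)\le e,\qquad w(\tau)\ge v(\tau)-e.
\]
By Theorem \ref{t-JM}, the valuation $v$ does not compute $\lct^{g^N}(\fa^v_\bullet)$. Hence $A_{X'}(w)-A_{X'}(v)<-Ne$. Since $t<1$, we get
\[
F(w)-F(v)<\Bigl(-(1-t)N+t+\sum|d_i|\Bigr)e\le0.\qedhere
\]
\end{proof}

\subsection{The main theorems}

\begin{lem}\label{l-proper}
Let $X'$ be smooth and affine, and let $F$ be as in \eqref{e-local}, with $t<1$. If $F$ is positive on divisorial valuations, then $F\ge\epsilon A_{X'}$ for some $\epsilon>0$. In particular $\{F\le1\}$ is compact.
\end{lem}

\begin{proof}
By Remark \ref{r-linear}, $F$ is positive on nontrivial quasi-monomial valuations. It is $+\infty$ where $A_{X'}=+\infty$. By Proposition \ref{p-improve}, it is therefore positive on all nontrivial valuations.

The function $G(v)=-t\,v(\tau)+\sum d_iv(g_i)$ is lower semicontinuous. At each point of the compact set $\{A_{X'}\le1\}$, including the trivial valuation, we have just seen that $G>-(1-t)$. So $G\ge-(1-t)+\epsilon$ on this set for some $\epsilon>0$. Thus $F\ge\epsilon$ where $A_{X'}=1$, and homogeneity gives $F\ge\epsilon A_{X'}$. Finally, $F$ is lower semicontinuous, so $\{F\le1\}$ is closed in $\{A_{X'}\le1/\epsilon\}$.
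\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $F(v)=A_{\fA}(v)+v(\fq)$. Lemma \ref{l-proper} applies on each member of the finite affine cover in \eqref{e-local}. The function $v\mapsto v(\fa_\bullet)$ is finite and upper semicontinuous, so it attains a maximum on $\{F\le1\}$. This maximum is positive, because the threshold is finite. By homogeneity, $F(v)/v(\fa_\bullet)$ attains a positive minimum $\lambda$.

Let $v$ attain it. Then $A_{X'}(v)<\infty$. If $v$ were not quasi-monomial, Proposition \ref{p-improve} would give $w$ with $w(\fa_\bullet)\ge v(\fa_\bullet)$ and $0<F(w)<F(v)$. This contradicts minimality.

It remains to identify $\lambda$ with the infimum over divisors. Write $v=u_\alpha$ in a chart, with $\alpha\in\bR^l_{>0}$. The function $\alpha\mapsto u_\alpha(\fa_\bullet)$ is concave and finite, hence continuous on $\bR^l_{>0}$. The function $F(u_\alpha)$ is continuous by Remark \ref{r-linear}. Approximating $\alpha$ by rational vectors gives $\lambda=\lct^{\fq}(\fA;\fa_\bullet)$.
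\end{proof}

\begin{proof}[Proof of Corollary \ref{c-ideal}]
Apply Theorem \ref{t-main} to $\fa_m=\fa^m$ and $\fq=\cO_X$. Let $u_\alpha$ compute the threshold $\lambda$. By Remark \ref{r-linear}, $\alpha$ lies in the relative interior of a rational cone on which $A_{\fA}(u_\alpha)-\lambda u_\alpha(\fa)$ is linear. This function is nonnegative and vanishes at $\alpha$, so it vanishes on the whole cone. Any extremal ray gives a divisor $E$ with $\lambda\ord_E(\fa)=A_{\fA}(E)>0$. If $t$ and $\Delta$ are rational, then so is $A_{\fA}(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-volume}]
A minimizer $v$ has $A_{X'}(v)<\infty$. Suppose that it is not quasi-monomial, and take $w$ from Proposition \ref{p-improve}, with $F=A_{\fA}$. Then $w$ is centered at $x$, and $0<A_{\fA}(w)<A_{\fA}(v)$. Since $w\ge v$ on $\cO_{X,x}$, we have $\vol(w)\le\vol(v)$. The quasi-monomial valuation $w$ is bounded above by a divisorial valuation centered at $x$, so $\vol(w)>0$ by Izumi's theorem \cite{Rees}. Hence $A_{\fA}(w)^n\vol(w)<A_{\fA}(v)^n\vol(v)$, a contradiction.
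\end{proof}

\subsection{The endpoint}

\begin{proof}[Proof of Proposition \ref{p-example}]
Let $X=\bA^1\times\bG_m$, with coordinates $x,y$, and let $\cF$ be generated by $\partial=\partial_x+y\partial_y$. For $\fA=(X,\cF,0,1)$ we have
\[
A_{\fA}(v)=\sup_{f\in K^\times}\bigl(v(f)-v(\partial f)\bigr).
\]
Every formal leaf $s\mapsto(a+s,be^s)$ is Zariski dense. So no curve in $X$ is invariant, and every curve has log discrepancy $1$. If $v$ is centered at a closed point $(a,b)$, then $A_{\fA}(v)\ge v(x-a)>0$. Hence $\fA$ is klt.

At $o=(0,1)$ use the formal coordinates $x$ and $z=ye^{-x}-1$. In these coordinates $\partial=\partial_x$. Let $\fa_m$ be the $\fm_o$-primary ideal whose completion is generated by the monomials
\[
x^iz^j\qquad\text{with}\qquad\sqrt i+\sqrt j\ge\sqrt m.
\]
The region $\sqrt i+\sqrt j\ge1$ is convex, so $\fa_\bullet$ is a graded sequence. Only valuations centered at $o$ are positive on it. Such a valuation extends continuously to the completed local ring, possibly with the value $+\infty$.

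If $v(z)<\infty$, then
\[
v(\fa_\bullet)=\frac{v(x)v(z)}{v(x)+v(z)}<v(x)\le A_{\fA}(v).
\]
For a positive integer $N$, the divisorial valuation which is monomial in $(x,z)$ with weights $(1,N)$ has $A_{\fA}=1$. Its ratio is $1+1/N$. So the threshold is $1$, and no valuation with $v(z)<\infty$ computes it.

If $v(z)=\infty$, then $v$ is a multiple of $v_\infty(f)=\ord_xf(x,e^x)$. This is a valuation of $K$, because $e^x$ is transcendental over $\Bbbk(x)$. It satisfies $A_{\fA}(v_\infty)=v_\infty(\fa_\bullet)=1$, so it computes the threshold. Its value group is $\mathbb Z$ and its residue field is $\Bbbk$, whereas $\dim X=2$. It is therefore not an Abhyankar valuation, and in particular not quasi-monomial.
\end{proof}

\end{document}
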